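# The exact threshold for extension operators on countable discrete extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korpalski and Plebanek showed that separable compact lines of weight at least $\operatorname{non}(\mathcal E)$ have countable discrete extensions without an extension operator. We determine in ZFC the least weight at which such an extension exists, and the corresponding threshold for every odd bound on the norm. We also replace $\operatorname{non}(\mathcal E)$, for every separable compact line, by a consistently smaller cardinal. Finally, under $\mathrm{MA}(\kappa)$, every countable discrete extension of an arbitrary separable compact space of weight at most $\kappa$ has an extension operator of norm at most 3. This answers a problem of Korpalski and Plebanek.

## 1. Introduction

A *countable discrete extension* (CDE) of a nonempty compact space $K$ is a compact space $L=K\cup N$, where $N=L\setminus K$ is a countably infinite set of isolated points. An *extension operator* is a bounded linear map $E:C(K)\to C(L)$ with $Ef|K=f$. Let $\eta(K,L)$ be the infimum of the norms of such operators, with $\eta(K,L)=\infty$ if there are none. A *compact line* is a compact linearly ordered space.

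### Known results

Let $\mathcal E$ be the $\sigma$-ideal generated by the closed null sets.

* Korpalski and Plebanek [KP] proved that a separable compact line of weight at least $\operatorname{non}(\mathcal E)$ has a CDE with $\eta=\infty$. They showed that finite values of $\eta$ over compact lines are odd integers. Using an example of Marciszewski, they showed that the value 3 occurs over every nonmetrizable separable compact line. Lines with $2^{w(K)}>\mathfrak c$ had been treated by a counting argument in [MP, Section 8].
* Problem 7.1 of [KP] asks whether, consistently, $\eta(K,L)<\infty$ for every separable compact space $K$ of weight $\omega_1$ and every CDE $L$. Avilés and Korpalski [AK] settled the case of lines: under $\mathrm{MA}(\kappa)$, every CDE of a separable compact line of weight $\kappa$ has $\eta\le3$.
* Under Martin's axiom and $\neg$CH, positive results were also known for $2^{\omega_1}$ and for separable scattered compacta of finite height and weight $\omega_1$ [MP, CT].

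### Cardinal invariants

A set of reals is a *Q-set* if all its subsets are relatively $F_\sigma$. Let $\mathfrak q_0$ be the least size of a set of reals that is not a Q-set. Let $\mathfrak q$ be the least $\kappa$ such that no set of reals of size at least $\kappa$ is a Q-set. It is known that $\mathfrak p\le\mathfrak q_0\le\mathfrak b$ and $\mathfrak q_0\le \mathfrak q\le\min\{\kappa:2^\kappa>\mathfrak c\}$; see [BMZ, Ba].

A tree $T\subseteq\omega^{<\omega}$ is *$k$-ary* if every node has at most $k$ immediate successors. Write $[T]$ for its set of branches, and put
$$\lambda_k=\min\{|Y|:Y\subseteq\omega^\omega\text{ is not covered by countably many }[T]\text{ with }T\ k\text{-ary}\}.$$
For these covering notions see [NR] and [Bl, Section 10]. We have $\omega_1=\lambda_1\le\lambda_2\le\dots\le\mathfrak b$. Put $\lambda_\infty=\sup_k\lambda_k$.

A *slalom* is a sequence of sets $\varphi(m)\subseteq\omega$ with $|\varphi(m)|\le m$. It *localizes* $Y\subseteq\omega^\omega$ if each $y\in Y$ satisfies $y(m)\in\varphi(m)$ for almost all (that is, all but finitely many) $m$. Pawlikowski [Pa] proved that the transitive additivity $\operatorname{add}_t(\mathcal N)$ of the null ideal is the least size of a set $Y\subseteq\prod_m b(m)$, for some $b\in\omega^\omega$, that no slalom localizes. He also proved that $\operatorname{add}(\mathcal N)=\min\{\mathfrak b,\operatorname{add}_t(\mathcal N)\}$.

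In $\prod_m2^{m+1}\cong2^\omega$, the points localized by a given slalom form a set in $\mathcal E$. Hence $\operatorname{add}_t(\mathcal N)\le\operatorname{non}(\mathcal E)$.

### New results

**Theorem A.**

1. *The least weight of a separable compact line having a CDE with $\eta=\infty$ is exactly $\min\{\mathfrak q_0,\lambda_\infty\}$.*
2. *For each odd $d\ge1$, the least weight of a separable compact line having a CDE with $\eta>d$ is exactly $\min\{\mathfrak q_0,\lambda_d\}$.*
3. *If $K$ is a separable compact line and $w(K)<\mathfrak q_0$, then $\max_L\eta(K,L)$ exists. It equals the least odd $d$ with $w(K)<\lambda_d$, or $\infty$ if there is no such $d$.*

**Theorem B.** *Every separable compact line of weight at least $\min\{\operatorname{add}_t(\mathcal N),\mathfrak q\}$ has a CDE with $\eta=\infty$.*

In particular, the threshold in Theorem A(1) is at most $\operatorname{add}(\mathcal N)$.

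**Theorem C.** *Let $\kappa$ be infinite and assume $\mathrm{MA}(\kappa)$.*

1. *Let $K$ be any separable compact space of weight at most $\kappa$, and let $L=K\cup N$ be a CDE. There is an extension operator of the form*
$$Ef(n)=f(r_n)-f(s_n)+f(t_n)\qquad(n\in N),$$
*where $r_n,s_n,t_n\in K$. In particular, $\eta(K,L)\le3$.*
2. *If a Banach space $Y$ of density at most $\kappa$ embeds isomorphically into $\ell_\infty$, then $\operatorname{Ext}(Y,c_0)=0$. That is, every exact sequence of Banach spaces $0\to c_0\to Z\to Y\to0$ splits.*

Part (1) answers [KP, Problem 7.1] in full, and the constant 3 is optimal for uncountable $\kappa$. By [AMP, Corollary 4.1(b)], a space $Y$ of density $\omega_1$ with $\operatorname{Ext}(Y,c_0)=0$ embeds into $\ell_\infty$. So under $\mathrm{MA}(\omega_1)$, part (2) characterizes these spaces.

The last result shows that Theorem B strictly improves the bound of [KP], and that all the thresholds in Theorem A are needed.

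**Theorem D.** *For each $d\in\{3,5,7,\dots\}\cup\{\infty\}$, it is relatively consistent that $\mathfrak p=\operatorname{non}(\mathcal E)=\mathfrak c=\omega_2$ and that $\max_L\eta(K,L)=d$ for every separable compact line $K$ of weight $\omega_1$. In the model for $d=\infty$ we have $\operatorname{add}_t(\mathcal N)=\omega_1$.*

Section 2 adapts the almost chains and oscillation counts of [KP, AK]. Lemma 3 is a variant of a theorem of Banakh [Ba]. The idea of obtaining sequences of measures from Martin's axiom by finite approximations comes from [MP].

## 2. Extensions of lines

By Ostaszewski's theorem [Os], the separable compact lines are, up to homeomorphism, the lexicographically ordered spaces
$$K=(F\times\{0\})\cup(X\times\{1\}),$$
where $F\subseteq[0,1]$ is closed and $X\subseteq F$. The cardinals $w(K)$ and $|X|$ are either equal or both countable. We fix this notation through Section 4.

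Let $\pi:K\to F$ be the projection. For $x\in X$, let $u_x\in C(K)$ be the indicator of $\{t:t\le(x,0)\}$. The functions $u_x$ and $g\circ\pi$, for $g\in C(F)$, span an algebra. Indeed, $u_xu_y=u_{\min(x,y)}$ and
$$(g\circ\pi)u_x=g(x)u_x+\big((g-g(x))1_{[0,x]}\big)\circ\pi .$$
By the Stone–Weierstrass theorem, their span is dense in $C(K)$.

Consider a family $(q_n,a_n)_{n\in N}$, where $N$ is countably infinite, $q_n\in F$ and $a_n:X\to\{0,1\}$. Put
$$D_n=\{x\in X:a_n(x)\ne1_{[q_n,1]}(x)\}.$$
We call the family a *system* if the following holds.

> **(S)** For all $x\in X$ and $\varepsilon>0$, only finitely many $n$ satisfy both $x\in D_n$ and $|q_n-x|\ge\varepsilon$.

A CDE $L=K\cup N$ *realizes* the system if the formulas $\pi(n)=q_n$ and $u_x(n)=a_n(x)$ extend $\pi$ and all $u_x$ continuously to $L$. Measures $\mu_n\in C(K)^*$ *represent* the system if
$$\mu_n(g\circ\pi)-g(q_n)\to0\quad(g\in C(F)),\qquad \mu_n(u_x)-a_n(x)\to0\quad(x\in X).$$
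Limits over countable index sets are taken along the cofinite filter.

**Lemma 1.** *Every CDE realizes a system, and every system is realized by a CDE. If $L$ realizes a system and $c\ge1$, then an extension operator of norm at most $c$ exists if and only if the system is represented by measures of norm at most $c$.*

*Proof.* A function on $L$ that vanishes on $K$ is continuous exactly when it tends to 0 on $N$.

Given $L$, extend $\pi$ by Tietze's theorem and replace its value at each $n\in N$ by a nearest point $q_n\in F$. The changes tend to 0, so continuity is preserved. Do the same for each $u_x$, with $\{0,1\}$ in place of $F$, to obtain $a_n(x)$. If (S) failed, a cluster point $t\in K$ of the offending indices would satisfy either $\pi(t)<x$ and $u_x(t)=0$, or $\pi(t)>x$ and $u_x(t)=1$. Both are impossible.

Conversely, take a system with $N=\omega$. The map $t\mapsto(\pi(t),(u_x(t))_{x})$ identifies $K$ with the set of all $(q,a)\in F\times2^X$ such that $a(x)=0$ for $x<q$ and $a(x)=1$ for $x>q$. By (S), all cluster points of $(q_n,a_n)$ lie in this set. Hence
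$$(K\times\{0\})\cup\{(q_n,a_n,2^{-n}):n\in\omega\}$$
is a CDE realizing the system.

If $E$ is an extension operator, the measures $\mu_n(f)=Ef(n)$ represent the system. Conversely, given representing measures of norm at most $c$, put $Ef|K=f$ and $Ef(n)=\mu_n(f)$. This defines an operator $C(K)\to\ell_\infty(L)$ of norm at most $c$. It maps each $u_x$ and each $g\circ\pi$ into $C(L)$, so it maps all of $C(K)$ into $C(L)$. ∎

For $a:X\to\{0,1\}$ and $W\subseteq X$, let $\operatorname{var}(a,W)$ be the supremum of the numbers of changes of value in the sequences
$$0,\ a(x_1),\dots,a(x_r),\ 1\qquad(x_1<\dots<x_r\text{ in }W,\ r\ge 0).$$
It is odd or infinite.

**Lemma 2.** *Suppose that $L$ realizes $(q_n,a_n)$, that $d$ is odd, and that $\eta(K,L)<d+2$. Then $X=\bigcup_{j\in\omega}X_j$, where for each $j$ we have $\operatorname{var}(a_n,X_j)\le d$ for almost all $n$.*

*Proof.* Take $N=\omega$. Choose representing measures and $\varepsilon>0$ with $\sup_n\|\mu_n\|<(d+2)(1-2\varepsilon)$. Put
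$$X_j=\{x\in X:|\mu_n(u_x)-a_n(x)|<\varepsilon\text{ for all }n\ge j\}.$$
Let $n\ge j$ be so large that $|\mu_n(1)-1|<\varepsilon$, and let $x_1<\dots<x_r$ lie in $X_j$. The consecutive differences in $0\le u_{x_1}\le\dots\le u_{x_r}\le1$ are indicators of disjoint sets. So each change in $0,a_n(x_1),\dots,a_n(x_r),1$ contributes at least $1-2\varepsilon$ to $\|\mu_n\|$. The number of changes is therefore less than $d+2$, and it is odd. ∎

**Lemma 3.** *Let $Y\subseteq\omega^\omega$ with $|Y|<\mathfrak q_0$, and let $g:Y\to\omega^\omega$ be any function. Then $Y$ is covered by countably many compact sets $C\subseteq\omega^\omega$ such that $g|(Y\cap C)$ extends to a continuous map $C\to\omega^\omega$.*

*Proof.* Fix $m$. Since $Y$ is a Q-set, it is covered by countably many closed sets $H\subseteq\omega^\omega$ such that $g(\cdot)(m)$ is constant on $Y\cap H$. A difference of closed subsets of $\omega^\omega$ is a countable disjoint union of closed sets. We may therefore take the covering sets pairwise disjoint; call them $H_{m,j}$, $j\in\omega$.

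For $y\in Y$, define $j_y\in\omega^\omega$ by $y\in H_{m,j_y(m)}$. Since $|Y|<\mathfrak b$, there are countably many $b\in\omega^\omega$ such that each function $\max(y,j_y)$ is bounded everywhere by one of them. The corresponding compact sets
$$C_b=\{z:z\le b\}\cap\bigcap_m\bigcup_{j\le b(m)}H_{m,j}$$
cover $Y$. For each $m$, the sets $H_{m,j}$ partition $C_b$ into finitely many relatively clopen pieces. Thus each coordinate of $g$ extends continuously to $C_b$. ∎

A set of fewer than $\mathfrak c$ reals misses a translate of $\mathbb Q$, so it lies in a subspace of $\mathbb R$ homeomorphic to $\omega^\omega$. Hence Lemma 3 also applies when the domain or the range of $g$ is a set of reals. The compact sets it provides are zero-dimensional.

## 3. Constructing operators of optimal norm

**Proposition 4.** *If $d$ is odd and $|X|<\min\{\mathfrak q_0,\lambda_d\}$, then every CDE of $K$ has an extension operator of norm at most $d$.*

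*Proof.* Fix a system $(q_n,a_n)_{n\in\omega}$. For $W\subseteq X$ put
$$\rho_n(W)=\sup\{|x-q_n|:x\in W\cap D_n\},\qquad J_n(W)=[q_n-\rho_n(W),\,q_n+\rho_n(W)],$$
where $\sup\emptyset=0$. On $W$, the function $a_n$ is 0 to the left of $J_n(W)$ and 1 to its right.

Call $W$ *tame* if $\rho_n(W)\to0$ and $\operatorname{var}(a_n,W)\le d$ for almost all $n$. Subsets of tame sets are tame.

**Step 1: $X$ is covered by pairwise disjoint compact sets $C_i\subseteq\mathbb R$, $i\in\omega$, with each $X\cap C_i$ tame.**

By (S), choose $r_x(m)\in\omega$ such that $n\ge r_x(m)$ and $x\in D_n$ imply $|x-q_n|<2^{-m}$. Apply Lemma 3 to $x\mapsto(a_m(x),r_x(m))_{m\in\omega}$. Fix one of the resulting zero-dimensional compact sets $C$, and put $W=X\cap C$.

Each $a_n|W$ extends to a locally constant function on $C$. For each $m$, the numbers $r_x(m)$ with $x\in W$ are bounded, so $\rho_n(W)\to0$.

We choose partitions $\mathcal P_0=\{C\},\mathcal P_1,\dots$ of $C$ and integers $n_0<n_1<\cdots$. Each partition refines the previous one and consists of finitely many relatively clopen *cells* with disjoint convex hulls. Choosing in the order $\mathcal P_0,n_0,\mathcal P_1,n_1,\dots$, we arrange that:

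* (i) for $n\ge n_m$, the interval $J_n(W)$ meets at most one cell of $\mathcal P_m$;
* (ii) for $n<n_m$, the function $a_n$ is constant on $W\cap I$ for each $I\in\mathcal P_{m+1}$.

Number the cells of each partition. For $e\in\{0,1\}$, define a continuous map $\gamma_e:C\to\omega^\omega$ by letting $\gamma_e(x)(k)$ be the number of the cell of $\mathcal P_{2k+e}$ containing $x$. Since $|W|<\lambda_d$, the set $W$ is covered by countably many compact sets
$$C'=\gamma_0^{-1}([T_0])\cap\gamma_1^{-1}([T_1]),$$
where $T_0,T_1$ are $d$-ary trees. A cell determines all the coarser cells containing it. Hence, for every $m$, each cell of $\mathcal P_m$ contains at most $d$ cells of $\mathcal P_{m+2}$ that meet $C'$.

Let $n_m\le n<n_{m+1}$. By (i) and (ii), the set $W\cap C'\cap J_n(W)$ splits into at most $d$ consecutive pieces on which $a_n$ is constant. So $\operatorname{var}(a_n,W\cap C')\le d+1$. This number is odd, so it is at most $d$. Thus $X\cap C'$ is tame.

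We have covered $X$ by countably many zero-dimensional compact sets with tame traces. Subtract from each the union of its predecessors. Each difference is a countable disjoint union of compact sets, which completes Step 1.

**Step 2: assigning indices to pieces.**

Put $W_i=X\cap C_i$ and $N_i=\{n:W_i\cap D_n\ne\emptyset\}$. For $n\in N_i$ the interval $J_n(W_i)$ meets $C_i$, and its length tends to 0 with $n$. Disjoint nonempty compact sets have positive distance. So for $i\ne j$, the set $N_i\cap N_j$ is finite, and $J_n(W_i)$ misses $C_j$ for almost all $n\in N_i$.

We can therefore choose pairwise disjoint sets $M_i\subseteq N_i$, with $N_i\setminus M_i$ finite, such that every $n\in M_i$ satisfies
$$\rho_n(W_i)<2^{-i},\qquad \operatorname{var}(a_n,W_i)\le d,\qquad J_n(W_i)\cap\bigcup_{j<i}C_j=\emptyset.\tag{1}$$

**Step 3: the measures.**

For $n\notin\bigcup_iM_i$, put $\mu_n=\delta_{(q_n,0)}$. Then $\mu_n(u_x)=1_{[q_n,1]}(x)$ for all $x\in X$.

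Now let $n\in M_i$ and $J=J_n(W_i)$. Split $W_i\cap J$ into nonempty consecutive blocks $B_1<\dots<B_r$ on which $a_n$ takes constant values $v_1,\dots,v_r$. Put $v_0=0$ and $v_{r+1}=1$. Define points of $\pi^{-1}(J)$ by
$$t_0=\min\pi^{-1}(J),\qquad t_l=\sup\{(x,1):x\in B_l\}\quad(1\le l\le r),$$
and set
$$\mu_n=\sum_{l=0}^r(v_{l+1}-v_l)\,\delta_{t_l}.$$
Then $\mu_n(1)=1$ and $\|\mu_n\|\le d$. For $x\in B_k$ we have $u_x(t_l)=1$ exactly when $l<k$, so $\mu_n(u_x)=v_k$. Consequently
$$\mu_n(u_x)=1_{[q_n,1]}(x)\quad(x\in X\setminus J),\qquad \mu_n(u_x)=a_n(x)\quad(x\in W_i).\tag{2}$$

We check that these measures represent the system. By (1) and tameness, the lengths of the intervals used tend to 0 along $\bigcup_i M_i$. Hence $\mu_n(g\circ\pi)-g(q_n)\to0$ for each $g\in C(F)$.

Fix $x\in W_j$. For $n\in M_j$, (2) gives $\mu_n(u_x)=a_n(x)$. The equality $\mu_n(u_x)=1_{[q_n,1]}(x)$ holds:

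* for all $n\notin\bigcup_iM_i$;
* for all $n\in M_i$ with $i>j$, by (1) and (2);
* for almost all $n\in M_i$ with $i<j$, by Step 2 and (2).

Also $a_n(x)=1_{[q_n,1]}(x)$ for all $n\notin N_j$, hence for almost all $n\notin M_j$. So $\mu_n(u_x)=a_n(x)$ for almost all $n$. Lemma 1 completes the proof. ∎

## 4. Obstructions, and proofs of Theorems A and B

A *test family* is a countably infinite indexed family $(V_s,c_s)$ such that $\emptyset\ne V_s\subseteq X$, each $c_s$ is a function on $V_s$ with finite range, and $\operatorname{diam}V_s\to0$.

The family is *$d$-rich* if $X$ is not a countable union of sets $W$ each satisfying
$$|c_s[V_s\cap W]|\le d\quad\text{for almost all }s.\tag{3}$$
Richness is preserved by deleting finitely many members and by passing to a larger test family.

**Lemma 5.** *For every test family there is a CDE $L$ such that $\eta(K,L)\ge d+2$ for every odd $d$ for which the family is $d$-rich.*

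*Proof.* Let $N$ consist of the pairs $n=(s,P)$ with $P\subseteq c_s[V_s]$. Pick $q_n\in V_s$. Define $a_n=1_P\circ c_s$ on $V_s$, and $a_n=1_{[q_n,1]}$ on $X\setminus V_s$. Since $D_n\subseteq V_s$, this is a system. Let $L$ realize it.

Suppose that $x_0<\dots<x_d$ in $V_s\cap W$ have distinct values under $c_s$. Take $P=\{c_s(x_i):i\text{ even}\}$. As $d$ is odd, $\operatorname{var}(a_{(s,P)},W)\ge d+2$. Thus, if $\eta(K,L)<d+2$, all the sets $X_j$ from Lemma 2 satisfy (3), and the family is not $d$-rich. ∎

**Proposition 6.** *Let $d$ be odd. If $\lambda_d\le|X|$ and $\lambda_d<\mathfrak q_0$, then $K$ has a CDE with $\eta\ge d+2$. If these inequalities hold for all odd $d$, then $K$ has a CDE with $\eta=\infty$.*

*Proof.* Take $Y\subseteq\omega^\omega$ of size $\lambda_d$ that is not covered by countably many $d$-ary trees, and take an injection $h:Y\to X$. Apply Lemma 3 to $h$. One of the resulting pieces of $Y$ is still not covered by countably many $d$-ary trees. So we may assume that $Y$ lies in a compact set to which $h$ extends continuously.

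The tree $T=\{y|m:y\in Y,\ m\in\omega\}$ then has finite levels. For $s\in T$ put
$$V_s=\{h(y):s\subseteq y\in Y\},\qquad c_s(h(y))=y(|s|).$$
By uniform continuity of $h$, this is a test family.

Suppose that $W$ satisfies the inequality in (3) for all $s$ of length at least $m$. Then $h^{-1}[W]$ is covered by finitely many $d$-ary trees, one for each node of $T$ of length $m$. Hence the family is $d$-rich, and Lemma 5 applies.

For the second assertion, take a $d$-rich family for each odd $d$, and delete its finitely many members of diameter greater than $1/d$. The disjoint union of what remains is a test family that is $d$-rich for every odd $d$. ∎

**Proposition 7.** *If $|X|\ge\operatorname{add}_t(\mathcal N)$, then $K$ has a CDE with $\eta=\infty$.*

*Proof.* Take $Y\subseteq\prod_mb(m)$ of size $\operatorname{add}_t(\mathcal N)$ that no slalom localizes, and an injection $h:Y\to X$. For each $m\ge1$, partition $[0,1]$ into $\lceil\sqrt m\,\rceil$ intervals $I$ of equal length. Whenever $I$ meets $h[Y]$, put
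$$V_{m,I}=I\cap h[Y],\qquad c_{m,I}(h(y))=y(m).$$
This is a test family.

Suppose that it is not $d$-rich for some $d$, as witnessed by $X=\bigcup_jX_j$. For each $j$, the set
$$\varphi_j(m)=\{y(m):y\in Y,\ h(y)\in X_j\}$$
has at most $d\lceil\sqrt m\,\rceil$ elements for almost all $m$. If $j(m)\to\infty$ slowly enough, then $\varphi(m)=\bigcup_{j<j(m)}\varphi_j(m)$ is a slalom. It localizes $Y$, a contradiction. Now apply Lemma 5. ∎

**Proposition 8.** *If $X$ contains uncountably many pairwise disjoint sets that are not Q-sets, then $K$ has a CDE with $\eta=\infty$.*

*Proof.* Choose disjoint sets $X_\alpha\subseteq X$ for $\alpha<\omega_1$, and sets $A_\alpha\subseteq X_\alpha$ that are not $F_\sigma$ in $X_\alpha$. Put $A=\bigcup_\alpha A_\alpha$.

Let $N$ be the set of closed dyadic subintervals of $[0,1]$ that meet $F$. For $I\in N$, pick $q_I\in I\cap F$. Let $a_I=1_A$ on $X\cap I$, and $a_I=1_{[q_I,1]}$ on $X\setminus I$. This is a system. By Lemma 1, it suffices to show that no measures $\mu_I$ represent it.

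Suppose they do. Let $Q$ be the countable set consisting of the dyadic rationals and of all $x$ such that $|\mu_I|(\pi^{-1}(x))>0$ for some $I$. For $x<y$ in $X$,
$$|\mu_I(u_y)-\mu_I(u_x)|\le|\mu_I|(\pi^{-1}[x,y]).$$
So each function $x\mapsto\mu_I(u_x)$ is continuous on $X\setminus Q$.

For $x\in X\setminus Q$, let $I_m(x)$ be the dyadic interval of length $2^{-m}$ containing $x$. The functions $f_m(x)=\mu_{I_m(x)}(u_x)$ are continuous on $X\setminus Q$ and converge pointwise to $1_A$. Therefore
$$A\setminus Q=\bigcup_k\bigcap_{m\ge k}\{f_m\ge1/2\}$$
is $F_\sigma$ in $X\setminus Q$. Some $X_\alpha$ misses $Q$. Then $A_\alpha$ is $F_\sigma$ in $X_\alpha$, a contradiction. ∎

**Proof of Theorem B.** If $|X|\ge\operatorname{add}_t(\mathcal N)$, use Proposition 7. If $|X|\ge\mathfrak q$, split $X$ into $\omega_1$ sets of size $|X|$ and use Proposition 8. ∎

**Proof of Theorem A.** We first find a line of weight $\mathfrak q_0$ having a CDE with $\eta=\infty$. There is a non-Q-set $X_0\subseteq2^\omega$ of size $\mathfrak q_0$: if $\mathfrak q_0<\mathfrak c$, any witness embeds into $2^\omega$, and otherwise we take $X_0=2^\omega$. Choose $W\subseteq2^\omega$ of size $\omega_1$, and embed $2^\omega\times2^\omega$ into $[0,1]$. Proposition 8 applies to $F=[0,1]$ and $X=X_0\times W$.

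(2) By Proposition 4, the least weight is at least $\min\{\mathfrak q_0,\lambda_d\}$. If $\lambda_d<\mathfrak q_0$, this value is attained by Proposition 6. Otherwise it is attained by the example above.

(1) A cardinal below $\min\{\mathfrak q_0,\lambda_\infty\}$ is below $\min\{\mathfrak q_0,\lambda_d\}$ for some odd $d$, so Proposition 4 gives the lower bound. If $\lambda_\infty<\mathfrak q_0$, the bound is attained by the second part of Proposition 6. Otherwise it is attained by the example above.

(3) Let $d$ be the least odd number with $w(K)<\lambda_d$. Proposition 4 gives $\eta\le d$ for all CDEs. If $d=1$, equality is automatic. If $d\ge3$, then $\lambda_{d-2}\le w(K)<\mathfrak q_0$, and Proposition 6 gives a CDE with $\eta\ge d$. If there is no such $d$, use the second part of Proposition 6. ∎

## 5. Arbitrary separable compacta

In this section, dual spaces carry the weak* topology. For $B\subseteq Z^*$ write
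$$B'=B-B+B=\{\mu-\nu+\xi:\mu,\nu,\xi\in B\}.$$
Note that $B\subseteq B'$. The following amalgamation lemma replaces all structural assumptions on the compact space.

**Lemma 9.** *Let $Z$ be a Banach space, $B\subseteq Z^*$ compact, $V\subseteq Z$ arbitrary, and $R\subseteq Z$ finite. There are a finite set $G\subseteq V$ and an integer $k\ge1$ with the following property. Whenever $\mu,\nu\in B$ satisfy $|\mu(g)-\nu(g)|<1/k$ for all $g\in G$, there is $\tau\in B'$ with*
$$\tau|V=\nu|V\qquad\text{and}\qquad|\tau(z)-\mu(z)|<1/2\quad(z\in R).$$

*Proof.* Otherwise choose a counterexample $(\mu_i,\nu_i)$ for every pair $i=(G,k)$. Direct these pairs coordinatewise, and pass to a subnet converging to some $(\mu,\nu)\in B^2$. Then $\mu|V=\nu|V$. The functionals $\tau_i=\nu_i-\nu+\mu$ belong to $B'$ and agree with $\nu_i$ on $V$. Moreover $\tau_i-\mu_i\to0$ along the subnet. So $(\mu_i,\nu_i)$ is eventually not a counterexample, a contradiction. ∎

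**Theorem 10.** *Assume $\mathrm{MA}(\kappa)$. Let $Z$ be a Banach space of density at most $\kappa$, and let $B\subseteq Z^*$ be compact and separable. Suppose that all cluster points of a bounded sequence $(z_n^*)$ lie in $B$. Then there are $\mu_n\in B'$ with $\mu_n-z_n^*\to0$.*

*Proof.* The set $B'$ is a continuous image of $B^3$, so it has a countable dense subset $D$.

For finite $R\subseteq Z$, say that $\mu$ *fits $R$ at $n$* if $|\mu(z)-z_n^*(z)|<1$ for all $z\in R$. This is an open condition on $\mu$.

For each finite $R$ and almost all $n$, some member of $B$ fits $R$ at $n$. Otherwise, a cluster point of the exceptional subsequence would lie in $B$ and would fit $R$ at some exceptional index.

Let $\mathbb P$ consist of the pairs $(s,R)$ such that $s\in D^{<\omega}$, the set $R\subseteq Z$ is finite, and for every $n\ge|s|$ some member of $B'$ (equivalently, of $D$) fits $R$ at $n$. Put $(t,S)\le(s,R)$ if $t\supseteq s$, $S\supseteq R$, and $t(n)$ fits $R$ at $n$ whenever $|s|\le n<|t|$. By lengthening $s$ sufficiently, we obtain:

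> **(∗)** Given $(s,R)\in\mathbb P$ and a finite set $S\supseteq R$, there is $(t,S)\le(s,R)$, with $t$ as long as desired, such that for every $n\ge|t|$ some member of $B$ itself fits $S$ at $n$.

We show that $\mathbb P$ is ccc. Let $(s_\alpha,R_\alpha)$, $\alpha<\omega_1$, be conditions, and put $V_\alpha=\bigcup_{\beta<\alpha}R_\beta$. For each nonzero limit $\alpha$, apply Lemma 9 to $V_\alpha$ and $R_\alpha$ to get $G_\alpha$ and $k_\alpha$. Each $G_\alpha$ is contained in some $V_\gamma$ with $\gamma<\alpha$, and each $V_\gamma$ is countable. By the pressing down lemma, uncountably many $\alpha$ give the same pair $(G,k)$.

For these $\alpha$, apply (∗) with
$$S_\alpha=R_\alpha\cup\{2z:z\in R_\alpha\}\cup\{2kg:g\in G\}$$
to obtain $(t_\alpha,S_\alpha)\le(s_\alpha,R_\alpha)$. Choose $\beta<\alpha$ among them with $t_\beta=t_\alpha=t$.

Fix $n\ge|t|$. Take $\mu\in B$ fitting $S_\alpha$ at $n$, and $\nu\in B$ fitting $S_\beta$ at $n$. Then $|\mu(g)-\nu(g)|<1/k$ for $g\in G$, so Lemma 9 provides $\tau\in B'$. This functional agrees with $\nu$ on $V_\alpha\supseteq R_\beta$, so it fits $R_\beta$ at $n$. For $z\in R_\alpha$,
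$$|\tau(z)-z_n^*(z)|\le|\tau(z)-\mu(z)|+|\mu(z)-z_n^*(z)|<\tfrac12+\tfrac12 .$$
Thus $(t,R_\alpha\cup R_\beta)$ is a condition. It extends both $(s_\alpha,R_\alpha)$ and $(s_\beta,R_\beta)$, which proves the ccc.

Let $Z_0\subseteq Z$ be dense and of size at most $\kappa$. By (∗), the sets
$$\{(s,R)\in\mathbb P:|s|\ge m,\ mz\in R\}\qquad(z\in Z_0,\ m\ge1)$$
are dense. Take a filter meeting all of them, and let $(\mu_n)$ be the union of its first coordinates. For $z\in Z_0$ and $m\ge1$, we have $|\mu_n(z)-z_n^*(z)|<1/m$ for almost all $n$. Both sequences are bounded, so $\mu_n-z_n^*\to0$ on all of $Z$. ∎

**Proof of Theorem C.** (1) The space $Z=C(L)$ has density at most $\kappa$, since its quotient by a copy of $c_0$ is $C(K)$. Apply Theorem 10 to $B=\{\delta_t:t\in K\}$ and $z_n^*=\delta_n$. We obtain $r_n,s_n,t_n\in K$ with
$$\delta_{r_n}-\delta_{s_n}+\delta_{t_n}-\delta_n\to0 .$$
For $f\in C(K)$, the function $Ef$ in the statement differs from any continuous extension of $f$ by a null sequence on $N$. It is therefore continuous.

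(2) Let $0\to c_0\to Z\to Y\to0$ be exact, and regard $c_0$ as a subspace of $Z$. Then $Z$ has density at most $\kappa$. There is an operator $T:Z\to\ell_\infty$ with kernel $c_0$ and closed range, so $T^*$ maps $\ell_\infty^*$ onto $c_0^\perp$.

Extend the coordinate functionals of $c_0$ to a bounded sequence $(z_n^*)$ in $Z^*$. Its cluster points form a bounded subset of $c_0^\perp$. By the open mapping theorem, they lie in $B=T^*(rB_{\ell_\infty^*})$ for some $r>0$. The set $B$ is compact, and it is separable by Goldstine's theorem applied to $\ell_1$.

Theorem 10 gives a bounded sequence $\mu_n\in c_0^\perp$ with $z_n^*-\mu_n\to0$. The map $z\mapsto(z_n^*(z)-\mu_n(z))_n$ is then a bounded projection of $Z$ onto $c_0$. ∎

## 6. Proof of Theorem D

The preservation arguments below are standard; compare [GHM]. A subset of a poset is *$d$-linked* if any $d$ of its members have a common lower bound. We read "$\infty$-linked" as "centered".

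Over a model $V$ of GCH, perform the usual finite support iteration of length $\omega_2$ of $\sigma$-$d$-linked posets of size at most $\omega_1$, with bookkeeping. The extension satisfies $\mathfrak c=\omega_2$ and $\mathrm{MA}(\omega_1)$ for $\sigma$-$d$-linked posets. Hence $\mathfrak p=\mathfrak q_0=\omega_2$.

The sets that fail to split a given infinite subset of $\omega$ form a member of $\mathcal E$. So $\operatorname{non}(\mathcal E)\ge\mathfrak s\ge\mathfrak p$, and $\operatorname{non}(\mathcal E)=\omega_2$ as well.

Every real of the extension is added by an initial segment $\mathbb P_\gamma$ with $\gamma<\omega_2$. Such a segment has a dense subset $\bigcup_{j\in\omega}Q_j$ with each $Q_j$ $d$-linked. To see this, use the dense set of conditions $p$ such that, for each $\alpha$ in the support, $p|\alpha$ decides the index of a $d$-linked piece containing $p(\alpha)$. Since $|\gamma|\le\mathfrak c$ in $V$, the product space $\omega^\gamma$ has a countable dense set $\{f_j:j\in\omega\}$. Let $Q_j$ consist of the conditions whose finite function of indices is extended by $f_j$.

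**Finite $d$.** Consider the poset of finite sequences $(E_0,\dots,E_l)$ of finite subsets of $\omega^\omega$, each generating a $d$-ary tree. A stronger condition may enlarge the sets and append new ones.

Classify conditions by $l$, by a level $m$ at which restriction is injective on every $E_i$, and by the sets $\{y|m:y\in E_i\}$. There are countably many classes. The coordinatewise union of $d$ conditions from one class is a condition, since at most $d$ branches pass through each node of length $m$. So the poset is $\sigma$-$d$-linked.

For each $y\in\omega^\omega$, the conditions with $y\in\bigcup_iE_i$ are dense. Thus any $\omega_1$ reals of the extension are covered by countably many $d$-ary trees, and $\lambda_d=\omega_2$.

Next, let $\dot T_i$, $i\in\omega$, be $\mathbb P_\gamma$-names for $(d-1)$-ary trees. By $d$-linkedness, each
$$T_{ij}=\{s:\text{some }p\in Q_j\text{ forces }s\in\dot T_i\}$$
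is a $(d-1)$-ary tree in $V$. Choose $y\in V\cap\omega^\omega$ outside all the sets $[T_{ij}]$. No condition forces $y\in[\dot T_i]$ for any $i$. Hence $V\cap\omega^\omega$ witnesses $\lambda_{d-1}=\omega_1$ in the extension. Theorem A(3) now gives $\max_L\eta(K,L)=d$ for every separable compact line $K$ of weight $\omega_1$.

**The case $d=\infty$.** Let $\dot\varphi$ be a $\mathbb P_\gamma$-name for a slalom. Since $Q_j$ is centered, the set
$$\varphi_j(m)=\{i:\text{some }p\in Q_j\text{ forces }i\in\dot\varphi(m)\}$$
has at most $m$ elements. In $V$, choose $y(m)\le m^2$ outside $\bigcup_{j<m}\varphi_j(m)$. For no $m_0$ does a condition force that $y(m)\in\dot\varphi(m)$ for all $m\ge m_0$.

So no slalom of the extension localizes $V\cap\prod_m(m^2+1)$, and $\operatorname{add}_t(\mathcal N)=\omega_1$. By Theorem B, every nonmetrizable separable compact line in this model has a CDE with no extension operator. ∎

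## References

[AK] A. Avilés, M. Korpalski, *Barely alternating real almost chains and extension operators for compact lines*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. (2024).

[AMP] A. Avilés, W. Marciszewski, G. Plebanek, *Twisted sums of $c_0$ and $C(K)$-spaces: a solution to the CCKY problem*, Adv. Math. 369 (2020); arXiv:1902.07783.

[Ba] T. Banakh, *$\sigma$-Continuous functions and related cardinal characteristics of the continuum*, arXiv:1904.00305.

[BMZ] T. Banakh, M. Machura, L. Zdomskyy, *On critical cardinalities related to Q-sets*, Math. Bull. Shevchenko Sci. Soc. 11 (2014).

[Bl] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010.

[CT] C. Correa, D. V. Tausk, *Local extension property for finite height spaces*, Fund. Math. 245 (2019).

[GHM] O. Guzmán, M. Hrušák, A. Martínez-Celis, *Cardinal invariants of strongly porous sets*, J. Log. Anal. 9 (2017).

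[KP] M. Korpalski, G. Plebanek, *Countable discrete extensions of compact lines*, Fund. Math. 265 (2024), 75–93. Numbering follows arXiv:2305.04565.

[MP] W. Marciszewski, G. Plebanek, *Extension operators and twisted sums of $c_0$ and $C(K)$ spaces*, J. Funct. Anal. 274 (2018); arXiv:1703.02139.

[NR] L. Newelski, A. Rosłanowski, *The ideal determined by the unsymmetric game*, Proc. Amer. Math. Soc. 117 (1993).

[Os] A. J. Ostaszewski, *A characterization of compact, separable, ordered spaces*, J. London Math. Soc. (2) 7 (1974).

[Pa] J. Pawlikowski, *Powers of transitive bases of measure and category*, Proc. Amer. Math. Soc. 93 (1985).
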